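\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp regularity estimates for unbounded spin systems\\ with summable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real-valued spin systems on an arbitrary countable set. Panagiotis and Veitch recently bounded the marginals of such systems by product measures, assuming that the couplings are summable with a logarithmic weight. We prove a stronger bound under summability alone. Its quadratic exponent is optimal, and the boundary condition enters through the solution of a discrete semilinear Dirichlet problem, for which we prove a matching lower bound. For $P(\varphi)$ models we obtain a two-sided estimate of Cameron--Martin type, uniformly over all boundary conditions and for couplings of any sign. This determines which boundary conditions give tightness, at any range of interaction. We also prove regularity for $k$-body interactions, and we reach the optimal threshold for Gaussian tails when the couplings are ferromagnetic or the single-site measure is even.
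\end{abstract}

\section{Introduction}

Let $V$ be a countable set and let $(J_{x,y})_{x,y\in V}$ be real couplings with $J_{x,y}=J_{y,x}$ and $J_{x,x}=0$. Fix $\beta\ge0$ and a probability measure $\rho$ on $\R$. The spin model in a finite set $\Lambda\subset V$ with boundary condition $\xi\in\R^V$ is the probability measure
\[
\dd\nu_\Lambda^\xi[\varphi]=\frac1{Z}\exp\Big(\beta\sum_{\{x,y\}\subset\Lambda}J_{x,y}\varphi_x\varphi_y+\beta\sum_{x\in\Lambda}h_x\varphi_x\Big)\prod_{x\in\Lambda}\dd\rho(\varphi_x),
\qquad h_x=\sum_{y\notin\Lambda}J_{x,y}\xi_y .
\]
We allow every $\xi$ for which the series $h_x$ converge absolutely, and we write $\langle\cdot\rangle_\Lambda^\xi$ for the expectation. The main examples are the $P(\varphi)$ models, where $\dd\rho(s)\propto e^{-P(s)}\dd s$ for a polynomial $P$ of even degree $n\geq4$ with positive leading coefficient. They satisfy
\begin{equation}\label{eq:tail}
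\int e^{a|s|^n}\dd\rho(s)<\infty\quad\text{for some }a>0 .
\end{equation}

As the spins are unbounded, passing to infinite volume requires an a priori estimate. A particularly useful one is \emph{regularity}: the marginal on $\Lambda'\subset\Lambda$ is bounded by a product measure, at a cost that is exponential in $|\Lambda'|$ and does not depend on $\Lambda$. On $\Z^d$ this is due to Ruelle \cite{R70,R76}, and Lebowitz and Presutti \cite{LP} used it to treat logarithmically growing boundary conditions. Their method was carried over to transitive graphs of polynomial growth in \cite{GPPS}. Another line of work, which starts with Dobrushin \cite{Dob}, derives moment bounds from the one-site conditional laws \cite{COPP,BHK,KKP}. It applies to very general graphs, but gives bounds on single spins rather than product bounds.

Regularity on arbitrary graphs was proved by Panagiotis and Veitch \cite{PV}, whose results have since been used in \cite{GKPPS}. They assume \eqref{eq:tail} with $n>2$, and that $\sup_x\sum_y|J_{x,y}|f(J_{x,y})\le M_f<\infty$ for a function $f\ge1$ with $f(t)\ge(\log|t|^{-1})^{1/n}$ near $0$. Their main theorem \cite[Theorem 1.1]{PV} is the bound
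\begin{equation}\label{eq:PV}
\dd\nu_\Lambda^\xi[\varphi|_{\Lambda'}=\psi]\le\prod_{x\in\Lambda'}\exp\Big(\tilde C A(x,\Lambda)^n+\frac a2|\psi_x|^n\Big)\dd\rho(\psi_x),
\end{equation}
where $A(x,\Lambda)$ is defined by optimising over walks from $x$ to the boundary. For nearest-neighbour interactions and $\dd\rho\propto e^{-\tilde a|s|^n}\dd s$, they show that the resulting double-exponential growth condition is necessary for tightness if $\xi\ge0$ or $V=\Z$. They leave open the characterisation of tightness for long-range interactions, as well as the extension to $k$-body interactions.

Our only assumption on the couplings, in force whenever we consider pair interactions, is
\begin{equation}\label{eq:M}
M:=\sup_{x\in V}\sum_{y\in V}|J_{x,y}|<\infty .
\end{equation}
For $n>2$ put $\gamma=(1+\beta M)^{1/(n-2)}$, and define the \emph{profile} $R=R^{\Lambda,\xi}$ as the unique positive solution of
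\begin{equation}\label{eq:R}
R_x^{\,n-1}=\gamma^{n-1}+\beta|h_x|+\beta\sum_{y\in\Lambda}|J_{x,y}|R_y,\qquad x\in\Lambda .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\rho$ satisfy \eqref{eq:tail} with $n>2$. There are constants $c,C>0$, depending only on $\rho$ and $n$, such that the following holds for every $\beta\geq0$, every $J$ satisfying \eqref{eq:M}, every finite $\Lambda\subset V$ and every boundary condition $\xi$.
\begin{enumerate}
\item[(i)] We have $\langle|\varphi_x|\rangle_\Lambda^\xi\le CR_x$ for $x\in\Lambda$, and for every $\Lambda'\subset\Lambda$,
\begin{equation}\label{eq:main}
\dd\nu_\Lambda^\xi[\varphi|_{\Lambda'}=\psi]\le\prod_{x\in\Lambda'}\exp\Big(CR_x^{\,n-1}(1+|\psi_x|)+\frac{\beta M}2\psi_x^2\Big)\dd\rho(\psi_x).
\end{equation}
\item[(ii)] Suppose that $J\ge0$, that $\xi\ge0$, and that $n$ is the true tail exponent, in the sense that
\begin{equation}\label{eq:lowertail}
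\rho([t,\infty))\ge e^{-a't^n}\quad\text{for some $a'>0$ and all large $t$.}
\end{equation}
Then $\langle(cR_x-\varphi_x)_+\rangle_\Lambda^\xi\le C\gamma$ for every $x\in\Lambda$.
\end{enumerate}
\end{theorem}

Part (i) implies \eqref{eq:PV}, including the dependence on $\beta$ given in \cite{PV}; see Remark~\ref{rem:PV}. It is optimal in three respects. First, by part (ii), $R_x$ is the actual order of magnitude of $\varphi_x$ whenever it is large compared with $\gamma$. Second, for unbounded spins the coefficient $\beta M/2$ cannot be lowered, as one sees from two spins joined by a coupling $M$. Third, \eqref{eq:M} is necessary for a bound uniform in $x$ when $\beta>0$, $J\ge0$, $\xi\equiv1$ and the support of $\rho$ is unbounded above, since $\nu_{\{x\}}^\xi$ escapes to infinity as $\sum_yJ_{x,y}$ grows.

When $J$ or $\xi$ changes sign, there are cancellations that $R$ does not detect. For $P(\varphi)$ models they are captured by the \emph{field equation}
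\begin{equation}\label{eq:field}
P'(u_x)=\beta h_x+\beta\sum_{y\in\Lambda}J_{x,y}u_y,\qquad x\in\Lambda .
\end{equation}
For the massless Gaussian free field, $u$ is the harmonic extension of $\xi$, and the law of $\varphi-u$ does not depend on $\xi$. The next theorem is a non-Gaussian version of this fact.

\begin{theorem}\label{thm:CM}
Let $\dd\rho\propto e^{-P(s)}\dd s$, where $P\in C^2(\R)$ and $\liminf_{|s|\to\infty}P''(s)>\beta M$. There is $C=C(P,\beta M)$ such that the following holds for all finite $\Lambda'\subset\Lambda\subset V$ and all boundary conditions $\xi$. Equation \eqref{eq:field} has a solution. If $u$ is any solution and $\rho_x$ is the probability measure proportional to $e^{-P(s)+P'(u_x)s}\dd s$, then $\langle|\varphi_x-u_x|\rangle_\Lambda^\xi\le C$ for $x\in\Lambda$, and
\[
\bigg|\log\frac{\dd\nu_\Lambda^\xi[\varphi|_{\Lambda'}=\psi]}{\prod_{x\in\Lambda'}\dd\rho_x(\psi_x)}\bigg|\le\sum_{x\in\Lambda'}\Big(C(1+|\psi_x-u_x|)+\frac{\beta M}2(\psi_x-u_x)^2\Big).
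\]
\end{theorem}

The closest earlier results that we know are the variance and covariance bounds, uniform in the boundary condition, of Menz and Nittka \cite{MN} and Menz \cite{Menz} for lattice systems with perturbed convex potentials.

For Gaussian tails, that is $n=2$ in \eqref{eq:tail}, regularity is proved in \cite[Theorem 4.1]{PV} when $a\ge4\beta M_f$. Theorem~\ref{thm:n2} below only needs $a>\beta M$. For bounded boundary conditions we reach all $a>\beta M/2$, and slightly more.

\begin{theorem}\label{thm:threshold}
Suppose that $\int e^{\beta Ms^2/2+\lambda|s|}\dd\rho(s)<\infty$ for every $\lambda>0$, and that $J\ge0$ or $\rho$ is even. For every $\ell\geq0$ there is $C=C(\rho,\beta M,\ell)$ such that, for all finite $\Lambda'\subset\Lambda\subset V$ and all $\xi$ with $\sup_x|\xi_x|\le\ell$,
\[
\dd\nu_\Lambda^\xi[\varphi|_{\Lambda'}=\psi]\le\prod_{x\in\Lambda'}Ce^{\beta M\psi_x^2/2}\dd\rho(\psi_x).
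\]
\end{theorem}

On $\Z^d$, for couplings with a summable decreasing radial majorant, the range $a>\beta M/2$ is covered by Ruelle's superstability estimate \cite{R76}, with no condition on signs. On general graphs, Proposition~\ref{prop:sharp} shows that the constant $1/2$ is optimal and that the alternative ``$J\geq0$ or $\rho$ even'' cannot be removed. Without that alternative the optimal constant lies in $(1/2,1]$, and we do not determine it.

Let us describe the proof of Theorem~\ref{thm:main}. Up to normalisation, the density at $\psi$ is the partition function with the spins in $\Lambda'$ pinned to $\psi$. Its logarithmic derivative along the segment from $0$ to $\psi$ involves only first moments of the pinned system. These moments form a subsolution of a concave mean-field equation, in the spirit of \cite{Dob,BHK} and of mean-field bounds on the magnetisation \cite{Pearce}. Linearising at the profile and using an $\ell^2$ estimate, we bound the total response to the pinning by a sum over $\Lambda'$. No clusters of large spins have to be counted, which is why the logarithmic weight disappears.

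Theorems~\ref{thm:main} and \ref{thm:CM} turn tightness into a deterministic question. For example, for $J\ge0$ and $\xi\ge0$, a $P(\varphi)$ model of degree $n$ is tight if and only if $\xi$ lies below a finite function $w$ with $\sum_yJ_{x,y}w_y\le w_x^{n-1}$ for all $x$. We also obtain a regular plus measure for all summable ferromagnetic couplings.

\subsection{Paper organisation}
Section~\ref{sec:prelim} contains notation and the basic facts on the profile and on tilted single-site measures. Theorems~\ref{thm:main} and \ref{thm:CM} are proved in Section~\ref{sec:main}. Section~\ref{sec:related} deals with Gaussian tails and $k$-body interactions. Tightness and infinite-volume measures are the subject of Section~\ref{sec:appl}.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Notation}
In all proofs we replace $J$ by $\beta J$, so that $\beta=1$, and we write $p=n-1$. For $v\in\R^\Lambda$ we set $(Jv)_x=\sum_{y\in\Lambda}J_{x,y}v_y$ and $(|J|v)_x=\sum_{y\in\Lambda}|J_{x,y}|v_y$. Symmetry and $2v_xv_y\le v_x^2+v_y^2$ give
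\begin{equation}\label{eq:schur}
v\cdot|J|v\le M\sum_{x\in\Lambda}v_x^2 .
\end{equation}
In particular, $\nu_\Lambda^\xi$ is well defined and has finite moments under the hypotheses of each of the theorems above.

For a probability measure $\pi$ on $\R$ and $g\in\R$, let $\pi^g$ be the probability measure proportional to $e^{gs}\dd\pi(s)$. Under $\nu_\Lambda^\xi$, the law of $\varphi_x$ given the other spins is $\rho^g$ with $g=h_x+(J\varphi)_x$. We call the family $(\nu_\Lambda^\xi)_\Lambda$ \emph{tight} if for each $x\in V$ the laws of $\varphi_x$, over all finite $\Lambda\ni x$, are tight.

We use the FKG inequality \cite{FKG,Preston} in the following form. Let $J\ge0$, and consider a probability measure on $\R^\Lambda$ with density proportional to $e^{\varphi\cdot J\varphi/2}$ with respect to a product measure. Reweighting it by a non-negative increasing function makes it stochastically larger, and reweighting it by a non-negative decreasing function makes it stochastically smaller. In particular, $\nu_\Lambda^\xi$ is stochastically increasing in $\xi$.

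\subsection{The profile}

\begin{lemma}\label{lem:profile}
Let $n>2$. Equation \eqref{eq:R} has a unique positive solution, and $R\ge\gamma$. If $S\in(0,\infty)^\Lambda$ satisfies \eqref{eq:R} with ``$\,\ge$'' in place of ``$\,=$'', then $R\le S$.
\end{lemma}

\begin{proof}
The map $v\mapsto(\gamma^p+|h|+|J|v)^{1/p}$ is continuous and increasing. Since $p>1$, it preserves $[0,L]^\Lambda$ for large $L$. Its iterates starting from $0$ therefore increase to a solution $R\ge\gamma$.

Let $R$ be any positive solution, and suppose that $\lambda=\max_xR_x/S_x>1$. At a maximiser $x$,
\[
\lambda^pS_x^p=R_x^p\le\lambda\big(\gamma^p+|h_x|+(|J|S)_x\big)\le\lambda S_x^p,
\]
which is impossible. Hence $R\le S$, and uniqueness follows.
\end{proof}

\begin{remark}\label{rem:PV}
Under the hypotheses of \cite{PV}, the numbers $A_x=A(x,\Lambda)\geq1$ satisfy
\[
A_y\le f(J_{x,y})A_x^{n-1}\ \text{ if }J_{x,y}\ne0,\qquad |h_x|\le C_0A_x^{n-1}\sum_{y\notin\Lambda}|J_{x,y}|f(J_{x,y}).
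\]
These are \cite[Lemma 2.4]{PV} and a case of the definition of $A$, whose parameter we denote by $C_0$. So Lemma~\ref{lem:profile} applies to $S=LA$ with $L=\max\{C_0,(1+2\beta M_f)^{1/(n-2)}\}$, and gives $R\le LA$. Since $R_x\geq1$ and $\beta M\le R_x^{n-2}$, Young's inequality bounds the exponent in \eqref{eq:main} by $C_\varepsilon R_x^n+\varepsilon|\psi_x|^n$ for any $\varepsilon>0$. Taking $\varepsilon=a/2$ gives \eqref{eq:PV} with $\tilde C=C_{a/2}L^n$.
\end{remark}

\subsection{Tilted single-site measures}

\begin{lemma}\label{lem:tilt}
Let $\rho$ satisfy \eqref{eq:tail} with $n\ge2$. There is $K\geq1$ such that
\begin{equation}\label{eq:tiltup}
\int|s|\,\dd\rho^g(s)\le K+(|g|/a)^{1/p},\qquad g\in\R .
\end{equation}
If \eqref{eq:lowertail} also holds, there are $c_0,K'>0$ such that
\begin{equation}\label{eq:tiltlow}
\int(c_0r^{1/p}-s)_+\,\dd\rho^g(s)\le K'+K'(r-g)_+^{1/p},\qquad r\ge0,\ g\in\R .
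\end{equation}
\end{lemma}

\begin{proof}
Put $w=\int|s|\dd\rho^g$, $m_1=\int|s|\dd\rho$ and $D=\log\int e^{a|s|^n}\dd\rho$. Two applications of Jensen's inequality give
\[
e^{aw^n-|g|w}\le\int e^{a|s|^n-gs}\dd\rho^g(s)=\frac{e^D}{\int e^{gs}\dd\rho(s)}\le e^{D+|g|m_1}.
\]
Thus $aw^n\le D+|g|(w+K)$, where $K=1+m_1+(D/a)^{1/n}$. If \eqref{eq:tiltup} failed, we would have $w>K$ and $|g|\le a(w-K)^{n-1}\le aw^{n-2}(w-K)$. This gives $aw^{n-2}K^2\le D$, contradicting $aK^n>D$.

For \eqref{eq:tiltlow}, let $c_0=(2^na')^{-1/p}$. For $g\ge0$ put $t=c_0g^{1/p}$, so that $a'(2t)^n=gt$. If $g$ is large, \eqref{eq:lowertail} gives $\int e^{gs}\dd\rho\ge e^{2gt}\rho([2t,\infty))\ge e^{gt}$, and hence
\[
\int(t-s)_+\dd\rho^g(s)\le\int(t-s)_+e^{-g(t-s)}\dd\rho(s)\le 1/g .
\]
For bounded $g$ we use \eqref{eq:tiltup}, so the left side is bounded uniformly in $g\ge0$. As $r^{1/p}\le g^{1/p}+(r-g)_+^{1/p}$, this proves \eqref{eq:tiltlow} for $g\ge0$. For $g<0$, both $r$ and $|g|$ are at most $r-g$, and \eqref{eq:tiltlow} follows from \eqref{eq:tiltup}.
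\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:CM}}\label{sec:main}

Both theorems rest on the following estimate for pinned partition functions.

\begin{lemma}\label{lem:key}
Let $(\pi_x)_{x\in\Lambda}$ be probability measures on $\R$ with $\int e^{a_0s^2}\dd\pi_x<\infty$ for some $a_0>M/2$. Suppose that there are $S_x,\kappa_x\ge0$ with $\kappa_xM<1$ such that
\begin{equation}\label{eq:hyp}
\int|s|\,\dd\pi_x^g(s)\le S_x+\kappa_x\big(|g|-(|J|S)_x\big),\qquad x\in\Lambda,\ g\in\R .
\end{equation}
For $\Lambda'\subset\Lambda$ and $\psi\in\R^{\Lambda'}$, let
\[
G(\psi)=\int e^{\varphi\cdot J\varphi/2}\prod_{y\in\Lambda\setminus\Lambda'}\dd\pi_y(\varphi_y),\qquad\text{where }\varphi|_{\Lambda'}=\psi .
\]
Then
\begin{equation}\label{eq:key}
\Big|\log\frac{G(\psi)}{G(0)}\Big|\le\sum_{x\in\Lambda'}\Big((|J|S)_x|\psi_x|+\frac M2\psi_x^2\Big).
\end{equation}
Moreover, $\langle|\varphi_x|\rangle\le S_x$ under the probability measure proportional to $e^{\varphi\cdot J\varphi/2}\prod_{x\in\Lambda}\dd\pi_x$.
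\end{lemma}

\begin{proof}
For $t\in(0,1]$, let $\langle\cdot\rangle_t$ be the expectation in the system with partition function $G(t\psi)$. By \eqref{eq:schur} and the integrability assumption, its moments are finite and we may differentiate $G$ under the integral. Define
\[
v_x=t|\psi_x|\quad(x\in\Lambda'),\qquad v_y=\big(\langle|\varphi_y|\rangle_t-S_y\big)_+\quad(y\in\Lambda\setminus\Lambda'),
\]
so that $\langle|\varphi_x|\rangle_t\le S_x+v_x$ on all of $\Lambda$. For $y\notin\Lambda'$, the law of $\varphi_y$ given the other spins is $\pi_y^g$ with $g=(J\varphi)_y$. Averaging \eqref{eq:hyp} gives $\langle|\varphi_y|\rangle_t\le S_y+\kappa_y(|J|v)_y$, that is,
\begin{equation}\label{eq:sub}
v_y\le\kappa_y(|J|v)_y,\qquad y\in\Lambda\setminus\Lambda' .
\end{equation}
If $\Lambda'=\emptyset$, then \eqref{eq:sub} at a maximiser of $v$ forces $v=0$. This proves the last assertion.

In general, \eqref{eq:sub} gives $v_y(|J|v)_y\ge Mv_y^2$ for $y\notin\Lambda'$. Subtracting these inequalities from \eqref{eq:schur} leaves
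\[
\sum_{x\in\Lambda'}v_x(|J|v)_x\le M\sum_{x\in\Lambda'}v_x^2 .
\]
Consequently,
\begin{align*}
\Big|\frac{\dd}{\dd t}\log G(t\psi)\Big|=\Big|\sum_{x\in\Lambda'}\psi_x\langle(J\varphi)_x\rangle_t\Big|
&\le\sum_{x\in\Lambda'}|\psi_x|\big(|J|(S+v)\big)_x\\
&\le\sum_{x\in\Lambda'}\big((|J|S)_x|\psi_x|+Mt\psi_x^2\big).
\end{align*}
Integrating over $t$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We apply Lemma~\ref{lem:key} with $\pi_x=\rho^{h_x}$. By \eqref{eq:tiltup} and $\gamma\geq1$, there is $K_1=K_1(\rho,n)\ge1$ such that
\[
\int|s|\,\dd\pi_x^g\le F(\gamma^p+|h_x|+|g|),\qquad\text{where }F(r)=K_1r^{1/p}.
\]
Set $L=K_1^{p/(p-1)}$, $S=LR$ and $r_x=LR_x^p$. Then
\[
F(r_x)=S_x,\qquad \kappa_x:=F'(r_x)=\frac1{pR_x^{p-1}}\le\frac1{1+M},\qquad r_x\ge\gamma^p+|h_x|+(|J|S)_x,
\]
the last inequality by \eqref{eq:R} and $L\ge1$. The concave function $F$ lies below its tangent at $r_x$, which proves \eqref{eq:hyp}. In particular, $\langle|\varphi_x|\rangle_\Lambda^\xi\le LR_x$.

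The density of $\varphi|_{\Lambda'}$ with respect to $\rho^{\otimes\Lambda'}$ is $H/\int H\,\dd\rho^{\otimes\Lambda'}$, where
\[
H(\psi)=\exp\Big(\sum_{x\in\Lambda'}h_x\psi_x\Big)\frac{G(\psi)}{G(0)} .
\]
By \eqref{eq:key}, $|\log H(\psi)|\le\sum_{x\in\Lambda'}(\theta_x|\psi_x|+M\psi_x^2/2)$ with $\theta_x=|h_x|+(|J|S)_x$. We bound the denominator from below by Jensen's inequality. With $m_j=\int|s|^j\dd\rho$, the density is then at most
\begin{equation}\label{eq:dens}
\prod_{x\in\Lambda'}\exp\Big(\theta_x(m_1+|\psi_x|)+\frac M2(m_2+\psi_x^2)\Big).
\end{equation}
Since $\theta_x\le LR_x^p$ and $M\le R_x^p$, this proves \eqref{eq:main}.

(ii) Choose $c\in(0,1]$ with $c\le c_0c^{1/p}$, where $c_0$ is as in \eqref{eq:tiltlow}. For $x\in\Lambda$ put $r=cR_x^p$ and $g=h_x+(J\varphi)_x$. Then $cR_x\le c_0r^{1/p}$. Since $h\ge0$ and $J\ge0$, equation \eqref{eq:R} gives
\[
r-g\le\gamma^p+\sum_{y\in\Lambda}J_{x,y}(cR_y-\varphi_y)_+ .
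\]
Let $\delta=\max_{x\in\Lambda}\langle(cR_x-\varphi_x)_+\rangle_\Lambda^\xi$, which is finite. Condition on the spins other than $\varphi_x$, apply \eqref{eq:tiltlow}, and use Jensen's inequality. This gives $\delta\le K'+K'(\gamma^p+M\delta)^{1/p}$. As $M\le\gamma^{p-1}$ and $\gamma\geq1$, we get
\[
\delta/\gamma\le K'+K'(1+\delta/\gamma)^{1/p}.
\]
Since $p>1$, the ratio $\delta/\gamma$ is bounded in terms of $K'$ and $p$.
\end{proof}

For Theorem~\ref{thm:CM} we apply the same lemma to the shifted field.

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Fix $\kappa>0$ with $M<1/\kappa<\liminf_{|s|\to\infty} P''(s)$, and let $K_0=\int_\R(1/\kappa-P'')_+<\infty$. By \eqref{eq:schur}, the function $\sum_xP(u_x)-u\cdot Ju/2-h\cdot u$ tends to infinity with $|u|$. Any minimiser solves \eqref{eq:field}.

Let $u$ be any solution and put $\eta=\varphi-u$. By \eqref{eq:field},
\[
\tfrac12\varphi\cdot J\varphi+h\cdot\varphi=\tfrac12\eta\cdot J\eta+\sum_{x\in\Lambda}P'(u_x)\eta_x+\text{constant}.
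\]
So the law of $\eta$ is proportional to $e^{\eta\cdot J\eta/2}\prod_x\dd\pi_x(\eta_x)$, where $\pi_x$ is the image of $\rho_x$ under $s\mapsto s-u_x$.

We next bound the tilts of $\pi_x$ uniformly in $u_x$. The density of $\pi_x^g$ has logarithmic derivative $g-\Delta(s)$, where $\Delta(s)=P'(u_x+s)-P'(u_x)$ satisfies $\sgn(s)\Delta(s)\ge|s|/\kappa-K_0$. Let $\chi(s)=\max\{-1,\min\{1,s\}\}$. Then $\chi(s)\Delta(s)\ge(|s|-1)/\kappa-K_0$. The density decreases monotonically to $0$ at both ends of $\R$, so we may integrate by parts to get $\int\chi\,(\Delta-g)\,\dd\pi_x^g=\int\chi'\dd\pi_x^g\le1$. Hence
\begin{equation}\label{eq:shift}
\int|s|\,\dd\pi_x^g\le K_2+\kappa|g|,\qquad K_2=1+\kappa(1+K_0).
\end{equation}
The derivative of $g\mapsto\log\int e^{gs}\dd\pi_x$ is the mean of $\pi_x^g$. So \eqref{eq:shift} gives $\log\int e^{gs}\dd\pi_x\le K_2|g|+\kappa g^2/2$, and by Markov's inequality,
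\begin{equation}\label{eq:subg}
\pi_x(|s|>K_2+t)\le2e^{-t^2/(2\kappa)},\qquad t\ge0 .
\end{equation}

By \eqref{eq:shift} and \eqref{eq:subg}, Lemma~\ref{lem:key} applies with $\kappa_x=\kappa$ and the constant $S=K_2/(1-\kappa M)$. It gives $\langle|\eta_x|\rangle\le S$ and
\[
\Big|\log \frac{G(\eta)}{G(0)}\Big|\le\sum_{x\in\Lambda'}Q(\eta_x),\qquad Q(s)=MS|s|+\frac M2s^2 .
\]
As $M<1/\kappa$, \eqref{eq:subg} shows that $\int e^Q\dd\pi_x\le C_1$ for some $C_1=C_1(P,M)$. By Jensen's inequality, $\int e^{-Q}\dd\pi_x\ge1/C_1$. The density of $\eta|_{\Lambda'}$ with respect to $\prod_{x\in\Lambda'}\pi_x$ is $G/G(0)$ divided by its integral, and this integral lies between $C_1^{-|\Lambda'|}$ and $C_1^{|\Lambda'|}$. The theorem follows.
\end{proof}

\section{Regularity for related models}\label{sec:related}

\subsection{Gaussian tails}

When $n=2$, the equation for the profile becomes linear.

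\begin{theorem}\label{thm:n2}
Suppose that $\int e^{as^2}\dd\rho<\infty$ for some $a>\beta M$, and let $R$ be the solution of
\[
R_x=1+\frac\beta a\Big(|h_x|+\sum_{y\in\Lambda}|J_{x,y}|R_y\Big),\qquad x\in\Lambda .
\]
Then the conclusions of Theorem~\ref{thm:main}(i) hold with $n=2$ and $C=C(\rho,a)$.
\end{theorem}

\begin{proof}
The solution is $R=\sum_{j\ge0}(|J|/a)^j(1+|h|/a)\geq1$. By \eqref{eq:tiltup}, condition \eqref{eq:hyp} holds for $\pi_x=\rho^{h_x}$ with $S=KR$ and $\kappa_x=1/a$. As before, we obtain $\langle|\varphi_x|\rangle_\Lambda^\xi\le KR_x$ and \eqref{eq:dens}, where now $\theta_x\le aKR_x$ and $M<a$.
\end{proof}

To go below $a=\beta M$ we write the interaction in gradient form. Under the hypotheses of Theorem~\ref{thm:threshold}, with $\beta=1$, let $\mu$ be the probability measure proportional to $e^{Ms^2/2}\dd\rho(s)$. It has all exponential moments. By a \emph{gradient system} we mean a probability measure proportional to $e^{-\mathcal E}\dd\mu^{\otimes\Lambda}$, where $\Lambda$ is finite and
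\[
\mathcal E(\varphi)=\frac12\sum_{\{x,y\}\subset\Lambda}|J_{x,y}|\big(\varphi_x-\sgn(J_{x,y})\varphi_y\big)^2+\frac12\sum_{x\in\Lambda}b_x(\varphi_x-\zeta_x)^2,
\]
with $|\zeta_x|\le\ell$ and $0\le b_x\le M-\sum_{y\in\Lambda}|J_{x,y}|$. If $\sup_x|\xi_x|\le\ell$, then $\nu_\Lambda^\xi$ is a gradient system: take $b_x$ maximal, note that $|h_x|\le\ell b_x$, and choose $\zeta_x$ with $b_x\zeta_x=h_x$.

In the next proof we open edges as in the Edwards--Sokal coupling \cite{ES}, and we sum over trees as in cluster expansions for stable potentials \cite{PY}.

\begin{lemma}\label{lem:gradient}
If $J\ge0$ or $\mu$ is even, then $\langle\varphi_o^2\rangle\le C(\mu,M,\ell)$ for every gradient system and every $o\in\Lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} Suppose that $\mu$ is even, and let $\mu_+$ be the law of $|s|$ under $\mu$. With respect to the gradient system with data $\mu_+,|J|,b,|\zeta|$, the law of $r=|\varphi|$ has density proportional to
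\[
\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Big(-\sum_{\{x,y\}}(|J_{x,y}|-J_{x,y}\sigma_x\sigma_y)r_xr_y-\sum_xb_x(|\zeta_x|-\zeta_x\sigma_x)r_x\Big).
\]
This is decreasing on $[0,\infty)^\Lambda$. By FKG, it is therefore enough to treat $J\ge0$ and general $\mu$. By the reflection $\varphi\mapsto-\varphi$, it suffices to bound $\langle(\varphi_o)_+^2\rangle$. We may then assume that the support of $\mu$ is unbounded above.

\emph{Step 2: choice of a level.} For $\lambda>0$, the sequence $e^{\lambda j}\mu((j,j+1])$, indexed by the integers $j\ge\ell$, tends to $0$ and is not identically $0$. Let $U$ be an index at which it is maximal. Define $\tilde\mu(B)=\mu(U+B)/\mu((U,U+1])$ for $B\subset(0,\infty)$. Then $\tilde\mu((0,1])=1$, and $\tilde\mu((i,i+1])\le e^{-\lambda i}$ for $i\geq1$. We fix $\lambda=\lambda(M)$ so large that
\begin{equation}\label{eq:omega}
\int e^{2s}\dd\omega(s)\le\frac1{1+M},\qquad\text{where }\dd\omega(s)=\one_{\{s>1\}}e^{M/2+Ms}\dd\tilde\mu(s).
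\end{equation}
By FKG, the field increases if we raise every $\zeta_x$ to $U$ and condition on $\varphi_x>U$ for all $x$. After these changes, $\eta=\varphi-U$ has law $Z^{-1}e^{-\mathcal E_0}\dd\tilde\mu^{\otimes\Lambda}$, where $\mathcal E_0$ is $\mathcal E$ with $\zeta=0$. It suffices to prove that, under this law,
\begin{equation}\label{eq:goal}
\mathbb E\big[e^{\eta_o}\one_{\{\eta_o>1\}}\big]\le1 .
\end{equation}

\emph{Step 3: the cluster of $o$.} For $\eta\ge0$ we have $0\le\mathcal E_0(\eta)\le\frac M2\sum_x\eta_x^2$. For $\Gamma\subset\Lambda$,
\[
\mathcal E_0(\eta)=\mathcal E_0(\eta\one_\Gamma)+\mathcal E_0(\eta\one_{\Lambda\setminus\Gamma})-I_\Gamma,\qquad I_\Gamma=\sum_{x\in\Gamma,\,y\in\Lambda\setminus\Gamma}J_{x,y}\eta_x\eta_y\ge0 .
\]
Restricting the spins in $\Gamma$ to $(0,1]$ gives
\begin{equation}\label{eq:Zlow}
Z\ge e^{-M|\Gamma|/2}\int e^{-\mathcal E_0(\eta\one_{\Lambda\setminus\Gamma})}\dd\tilde\mu^{\otimes(\Lambda\setminus\Gamma)} .
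\end{equation}
Given $\eta$, declare each pair $\{x,y\}$ with $\eta_x,\eta_y>1$ open, independently, with probability $1-e^{-J_{x,y}\eta_x\eta_y}\le J_{x,y}\eta_x\eta_y$. All other pairs are closed.

Suppose that $\eta_o>1$ and that the open cluster of $o$ is $\Gamma$. Then $\eta>1$ on $\Gamma$, some spanning tree of $\Gamma$ is open, and all pairs between $\Gamma$ and $\Lambda\setminus\Gamma$ are closed. The last two events are independent given $\eta$. The probability of the last one, multiplied by $e^{I_\Gamma}$, equals
\[
\exp\Big(\sum_{x\in\Gamma}\ \sum_{y\in\Lambda\setminus\Gamma:\,\eta_y\le1}J_{x,y}\eta_x\eta_y\Big)\le\prod_{x\in\Gamma}e^{M\eta_x}.
\]
We use $\mathcal E_0(\eta\one_\Gamma)\ge0$, integrate the spins outside $\Gamma$, apply \eqref{eq:Zlow} and sum over $\Gamma$. The result is
\begin{equation}\label{eq:trees}
\mathbb E\big[e^{\eta_o}\one_{\{\eta_o>1\}}\big]\le\sum_{T\ni o}\int e^{\eta_o}\prod_{\{x,y\}\in E(T)}J_{x,y}\eta_x\eta_y\prod_{x\in V(T)}\dd\omega(\eta_x),
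\end{equation}
where $T$ runs over the trees with vertices in $\Lambda$ that contain $o$.

\emph{Step 4: the sum over trees.} For a tree rooted at $x$, take the product over its edges as in \eqref{eq:trees}, set $\eta_x=s$, and integrate the other variables against $\omega$. Let $W_j(x,s)$ be the sum of these quantities over the trees of depth at most $j$. We claim that $W_j(x,s)\le e^s$ for $s\geq0$. We have $W_0=1$. Decomposing a tree at its root and dropping the requirement that the subtrees be disjoint, we get by induction and \eqref{eq:omega}
\[
W_{j+1}(x,s)\le\prod_{y\in\Lambda}\Big(1+sJ_{x,y}\int tW_j(y,t)\dd\omega(t)\Big)\le\exp\Big(sM\int te^t\dd\omega(t)\Big)\le e^s .
\]
So the right side of \eqref{eq:trees} is at most $\int e^{2s}\dd\omega\le1$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
View $\nu_\Lambda^\xi$ as a gradient system, and let $\mathcal E'\ge0$ be the sum of the terms of $\mathcal E$ that involve a vertex of $\Lambda'$. The remaining terms define a gradient system on $\Lambda\setminus\Lambda'$, whose expectation we denote by $\langle\cdot\rangle'$. By Jensen's inequality, the density of $\varphi|_{\Lambda'}$ with respect to $\mu^{\otimes\Lambda'}$ satisfies
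\[
\frac{\langle e^{-\mathcal E'(\psi,\cdot)}\rangle'}{\int\langle e^{-\mathcal E'(\psi',\cdot)}\rangle'\,\dd\mu^{\otimes\Lambda'}(\psi')}\le\exp\Big(\int\langle\mathcal E'(\psi',\cdot)\rangle'\,\dd\mu^{\otimes\Lambda'}(\psi')\Big).
\]
The coefficients of the squares in $\mathcal E'$ add up to at most $M|\Lambda'|$, and each square has bounded expectation by Lemma~\ref{lem:gradient}. Hence the density is at most $C^{|\Lambda'|}$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\beta=1$. In each of the following cases, the means $\langle\varphi_x\rangle_\Lambda^\xi$ are unbounded in $(\Lambda,x)$ for a constant boundary condition $\xi$.
\begin{enumerate}
\item[(i)] $J\ge0$ is irreducible on an infinite set $V$, all its row sums equal $M$, and $\dd\rho\propto e^{-Ms^2/2+s}\dd s$.
\item[(ii)] $J$ and $\rho$ are suitably chosen, with $\int e^{as^2}\dd\rho<\infty$ for some $a>M/2$.
\end{enumerate}
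\end{proposition}

\begin{proof}
(i) The measure $\nu_\Lambda^0$ is Gaussian, and its mean $m$ solves $Mm-Jm=1$ in $\Lambda$. So $Mm_x$ is the expected exit time from $\Lambda$ of the random walk with kernel $J/M$ started at $x$. This diverges as $\Lambda\nearrow V$.

(ii) For $j\ge0$, let $\rho_j$ be the measure with density $\exp(-4^j/100-(s-1)^2/2)$ on the interval $[0.9\cdot2^j,\,2.1\cdot2^j]$. Let $\rho$ be proportional to the sum of the $\rho_j$ for even $j$ and of their reflections about $0$ for odd $j$. Then $\int e^{as^2}\dd\rho<\infty$ for $a=0.502$. Our couplings will have $M\le1.001<2a$.

Let $j$ be large and even, and let $g\in[2^j,2^{j+1}]$. Multiply each summand by $e^{gs-g^2/2-g}$. Then $\rho_j$ becomes $e^{-4^j/100}e^{-(s-g-1)^2/2}\dd s$, on an interval containing all points within $2^j/20$ of $g+1$. The other even summands have disjoint supports at distance at least $0.4\cdot2^j$ from $g+1$, and the odd ones are supported on $s<0$. Together they contribute $O(e^{-4^j/20})$ to the integrals of $1$ and of $|s-g-1|$. Hence $\rho^g$ has mean $g+1+o(1)$. Likewise, for odd $j$ the mean of $\rho^{-g}$ is $-g-1+o(1)$. So there is $g_0$ such that, for all $g\ge g_0$, one of $\rho^{\pm g}$ has mean of absolute value at least $g+3/4$.

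Call $g$ \emph{attainable} if $g=|\langle\varphi_o\rangle|$ in some finite system with $\xi\equiv g_0$, in which all row sums of $|J|$ are at most $1.001$ and the root $o$ has row sum $1$. A single spin coupled by $\pm1$ to a boundary vertex attains some value $g\ge g_0$. Given a system attaining $g\geq g_0$, take $N\ge1000$ copies of it, and join their roots to a new root by couplings $\varepsilon/N$, where $\varepsilon\in\{\pm1\}$. The new root spin has law proportional to $\langle e^{\varepsilon s\varphi_o/N}\rangle^N\dd\rho(s)$. As $N\to\infty$, this weight decreases to $e^{\varepsilon s\langle\varphi_o\rangle}$. By dominated convergence, a suitable $\varepsilon$ and a large $N$ attain a value of at least $g+1/2$. We iterate, and let $(V,J)$ be the disjoint union of the resulting systems.
\end{proof}

\subsection{Many-body interactions}

We now prove the extension to $k$-body interactions anticipated in \cite{PV}. Let $(\Phi_i)$ be countably many measurable functions, where $\Phi_i$ depends on the spins in a finite set $X_i$ that meets $\Lambda$. We assume that
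\[
|\Phi_i(\varphi)|\le J_i\prod_{y\in X_i}\max\{1,|\varphi_y|\}^{\alpha_{i,y}},\qquad\alpha_{i,y}\ge0,\qquad0<\alpha_i:=\sum_{y\in X_i}\alpha_{i,y}\le k .
\]
Let $\nu_{\Lambda,\Phi}^\xi$ be the probability measure proportional to $\exp(\sum_i\Phi_i)\dd\rho^{\otimes\Lambda}$, with $\varphi=\xi$ outside $\Lambda$. Fix $r_0\ge1$ with $\rho([-r_0,r_0])\ge1/2$.

\begin{theorem}\label{thm:many}
Let $\rho$ satisfy \eqref{eq:tail} with $n\ge k$, and let $0<\varepsilon\le a/3$. Suppose that $R:V\to[r_0,\infty)$ satisfies $R\ge|\xi|$ outside $\Lambda$ and
\begin{equation}\label{eq:manyR}
\sum_{i:\,X_i\ni x}J_i\prod_{y\in X_i}R_y^{\alpha_{i,y}}\le\varepsilon R_x^n,\qquad x\in\Lambda .
\end{equation}
Then $\nu_{\Lambda,\Phi}^\xi$ is well defined, and there is $C=C(\rho,a,n)$ such that for all $\Lambda'\subset\Lambda$,
\[
\dd\nu_{\Lambda,\Phi}^\xi[\varphi|_{\Lambda'}=\psi]\le\prod_{x\in\Lambda'}\exp\big(CR_x^n+\varepsilon|\psi_x|^n\big)\dd\rho(\psi_x).
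\]
\end{theorem}

Suppose that $n>k$ and $\sup_x\sum_{i:X_i\ni x}J_i<\infty$. If $\xi$ is bounded, a large constant $R$ satisfies \eqref{eq:manyR}. Growing boundary conditions are covered as well. For instance, let each $\Phi_i$ be a multiple of the product of the spins in a clique of size $k\geq2$ of a connected graph with origin $o$. Then $R_x=LB^{b^{d(o,x)}}$ with $b=(n-1)/(k-1)$ satisfies \eqref{eq:manyR} for every $B\ge1$ and large $L$.

\begin{proof}
Put $z_y=\max\{1,|\varphi_y|/R_y\}^n$, so that $z_y=1$ if $y\notin\Lambda$ or $|\varphi_y|\le r_0$. Let $q_i=J_i\prod_yR_y^{\alpha_{i,y}}$, and let $q_{i,y}=q_i\alpha_{i,y}/\alpha_i$ for $y\in X_i$ and $q_{i,y}=0$ otherwise. Since $\alpha_i\le n$, the weighted inequality of arithmetic and geometric means gives
\[
|\Phi_i|\le\sum_yq_{i,y}z_y,\qquad\sum_yq_{i,y}=q_i .
\]
By \eqref{eq:manyR}, $\sum_{i,y}q_{i,y}z_y\le\varepsilon\sum_{x\in\Lambda}(R_x^n+|\varphi_x|^n)$. So the measure is well defined and all integrals below are finite.

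Let $I'$ be the set of indices $i$ such that $X_i$ meets $\Lambda'$. Define
\[
t_y=\sum_{i\in I'}q_{i,y},\qquad\tau=\sum_{y\in V}t_y\le\varepsilon\sum_{x\in\Lambda'}R_x^n,\qquad T=\sum_{y\in\Lambda\setminus\Lambda'}t_yz_y,
\]
and
\[
Y_\pm=\int\exp\Big(\sum_{i\notin I'}\Phi_i\pm T\Big)\dd\rho^{\otimes(\Lambda\setminus\Lambda')}.
\]
For $x\in\Lambda'$ we have $t_xz_x\le t_x+\varepsilon|\varphi_x|^n$, so $\sum_{i\in I'}\Phi_i\le T+\tau+\varepsilon\sum_{x\in\Lambda'}|\varphi_x|^n$. If $|\varphi_x|\le r_0$ on $\Lambda'$, then $\sum_{i\in I'}\Phi_i\ge-T-\tau$. The density at $\psi$ is therefore at most
\[
2^{|\Lambda'|}\exp\Big(2\tau+\varepsilon\sum_{x\in\Lambda'}|\psi_x|^n\Big)\frac{Y_+}{Y_-}.
\]
If $\Lambda'=\Lambda$ we are done. Otherwise, let $\mathbb E$ be the expectation associated with $Y_+$, and let $m=\max_{y\in\Lambda\setminus\Lambda'}\mathbb E[z_y]\geq1$. By Jensen's inequality, $Y_-/Y_+=\mathbb E[e^{-2T}]\ge e^{-2\tau m}$. It remains to bound $m$.

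Let $x$ attain the maximum. The terms in the exponent of $Y_+$ that involve $\varphi_x$ have total absolute value at most $dz_x+B$, where
\[
d=\sum_iq_{i,x},\qquad B=\sum_{i\notin I':\,X_i\ni x}\ \sum_{y\ne x}q_{i,y}z_y .
\]
By \eqref{eq:manyR}, $dm+\mathbb E[B]\le\varepsilon R_x^nm$. The conditional density of $\varphi_x$ with respect to $\rho$ is at most $2\exp(dz_x+d+2B)$. With $D=\log(2\int e^{a|s|^n}\dd\rho)$, it follows that
\[
\mathbb E\big[\exp(a|\varphi_x|^n-dz_x-d-2B)\big]\le e^D .
\]
Jensen's inequality now gives
\[
aR_x^n(m-1)\le a\,\mathbb E[|\varphi_x|^n]\le D+2\varepsilon R_x^nm .
\]
As $\varepsilon\le a/3$ and $R_x\geq1$, we conclude that $m\le3(1+D/a)$.
\end{proof}

\section{Corollaries and applications}\label{sec:appl}

\subsection{Characterisation of tightness}

In this subsection we assume that $\beta>0$ and that $\sum_y|J_{x,y}\xi_y|<\infty$ for all $x\in V$. Consider the condition
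\begin{equation}\label{eq:w}
\text{there is $w:V\to[0,\infty)$ with $w\ge|\xi|$ and $\sum_{y\in V}|J_{x,y}|w_y\le w_x^{n-1}$ for all $x\in V$.}
\end{equation}
For $n>2$ it is unaffected by rescaling $J$, since $w$ may be multiplied by a large constant.

\begin{corollary}\label{cor:tight}
\begin{enumerate}
\item[(i)] If \eqref{eq:tail} holds with $n>2$, then \eqref{eq:w} implies that $(\nu_\Lambda^\xi)_\Lambda$ is tight.
\item[(ii)] If in addition $J\ge0$, $\xi\ge0$ and \eqref{eq:lowertail} holds, then tightness is equivalent to \eqref{eq:w}.
\item[(iii)] In the setting of Theorem~\ref{thm:CM}, with $J$ and $\xi$ of arbitrary signs, choose a solution $u^\Lambda$ of \eqref{eq:field} for each $\Lambda$. Then $(\nu_\Lambda^\xi)_\Lambda$ is tight if and only if $\sup_{\Lambda\ni x}|u_x^\Lambda|<\infty$ for every $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $S=L(1+w)$. For large $L$ and every $\Lambda$,
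\[
\gamma^p+|h_x|+(|J|S)_x\le\gamma^p+L(M+w_x^p)\le S_x^p .
\]
So $R^{\Lambda,\xi}\le S$ by Lemma~\ref{lem:profile}, and Theorem~\ref{thm:main}(i) gives tightness.

(ii) By Theorem~\ref{thm:main}(ii), $\varphi_x\ge cR_x-2C\gamma$ with probability at least $1/2$. Tightness therefore implies that $R_x^*:=\sup_{\Lambda\ni x}R_x^{\Lambda,\xi}$ is finite for every $x$. For finite $B\subset V$, start from $w=\xi$ and iterate the increasing map that leaves $w$ unchanged outside $B$ and replaces $w_x$ by
\[
\max\Big\{\xi_x,\ \Big(\gamma^p+\sum_{y\in V}J_{x,y}w_y\Big)^{1/p}\Big\},\qquad x\in B .
\]
The iterates increase, and they stay bounded on $B$ because $p>1$. Their limit $w^B$ is a fixed point, and it increases with $B$.

On the finite set $\Lambda=\{x:w_x^B>\xi_x\}$ the function $w^B$ solves \eqref{eq:R}, so it equals $R^{\Lambda,\xi}$ there. Thus $w^B\le\max\{\xi,R^*\}$. The limit of $w^B$ as $B\nearrow V$ is finite, and it satisfies \eqref{eq:w} by monotone convergence.

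(iii) This follows from $\langle|\varphi_x-u_x^\Lambda|\rangle_\Lambda^\xi\le C$.
\end{proof}

We give three examples for a $P(\varphi)$ model of degree $n$ on $\Z^d$.

\paragraph{Power-law decay.} Let $|J_{x,y}|\asymp|x-y|^{-d-\sigma}$ with $\sigma>0$. Tightness was proved in \cite[Section 5.2]{PV} for $|\xi_x|=O(|x|^\delta)$ with $\delta<\sigma$. In fact it holds for every $\xi$ for which the model is defined. The function $j(x)=(1+|x|)^{-d-\sigma}$ satisfies $j*j\le Cj$. So $w=L(1+j*|\xi|)$ is finite and $\sum_y|J_{x,y}|w_y\le C'w_x$, with $C'$ independent of $L$. This gives \eqref{eq:w} for large $L$.

\paragraph{Gaussian decay.} Let $J_{x,y}=e^{-|x-y|^2}$ for $x\neq y$, and let $\xi_x=e^{\alpha|x|^2}$ with $0\le\alpha<1$. Then tightness holds if and only if $\alpha\le(n-2)/(n-1)$. Indeed, completing the square gives
\[
\sum_yJ_{x,y}e^{\alpha|y|^2}\asymp e^{\alpha|x|^2/(1-\alpha)} .
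\]
If $\alpha\le(n-2)/(n-1)$, a large multiple of $\xi$ satisfies \eqref{eq:w}. Otherwise, any $w$ as in \eqref{eq:w} obeys $w_x\ge c_ie^{\alpha_i|x|^2}$ with $c_i>0$, where $\alpha_0=\alpha$ and $\alpha_{i+1}=\alpha_i/((n-1)(1-\alpha_i))$ as long as $\alpha_i<1$. This sequence grows at least geometrically, so some $\alpha_i$ is at least $1$. Then $\sum_yJ_{0,y}w_y=\infty$, a contradiction.

\paragraph{Mixed signs.} For nearest-neighbour couplings on $\Z$ and $P(s)=\tilde a|s|^n$, the double-exponential growth condition is necessary for tightness whatever the signs of $\xi$ \cite[Proposition 5.3]{PV}. For $d\ge2$, no growth condition is necessary. Prescribe $\xi$ arbitrarily on the hyperplanes $x_1=0$ and $x_1=1$, and extend it one hyperplane at a time to a solution of $P'(\xi_x)=\beta\sum_{y\sim x}\xi_y$ on $\Z^d$. Then $\xi|_\Lambda$ solves \eqref{eq:field} for every $\Lambda$, so the family is tight by Corollary~\ref{cor:tight}(iii).

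\subsection{Results for infinite-volume measures}

Let $\mathcal G$ be the set of probability measures $\nu$ on $\R^V$ with $\sup_x\nu(|\varphi_x|)<\infty$ that satisfy the DLR equations: for every finite $\Lambda$, the conditional law of $\varphi|_\Lambda$ given the other spins is $\nu_\Lambda^\varphi$. The following corollary needs none of the decay and volume-growth conditions under which the plus measure is constructed in \cite[Proposition 5.8]{PV}.

\begin{corollary}
Suppose that $\int e^{as^2}\dd\rho<\infty$ for some $a>\beta M$. Then $\mathcal G$ is non-empty and weakly compact, and there is $C$ such that for all $\nu\in\mathcal G$ and all finite $\Lambda'\subset V$,
\begin{equation}\label{eq:inf}
\dd\nu[\varphi|_{\Lambda'}=\psi]\le\prod_{x\in\Lambda'}\exp\Big(C(1+|\psi_x|)+\frac{\beta M}2\psi_x^2\Big)\dd\rho(\psi_x).
\end{equation}
If $J\ge0$, there is $\nu^+\in\mathcal G$ that stochastically dominates every element of $\mathcal G$.
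\end{corollary}

\begin{proof}
Let $\sigma$ be a probability measure on $\R^V$ with $\sup_x\sigma(|\xi_x|)<\infty$. Let $\sigma_\Lambda$ be obtained by sampling $\xi$ from $\sigma$ and resampling the spins in $\Lambda$ from $\nu_\Lambda^\xi$. The profile of Theorem~\ref{thm:n2} satisfies
\[
R\le\frac a{a-M}+r,\qquad r=\frac1a\sum_{j\ge0}(|J|/a)^j|h| .
\]
The means $\sigma(|h_y|)$ are uniformly bounded, and for each $y$ they tend to $0$ as $\Lambda\nearrow V$. By dominated convergence, the same is true of $\sigma(r_x)$. By Theorem~\ref{thm:n2}, the measures $\sigma_\Lambda$ have uniformly bounded first moments. They therefore have weak limit points as $\Lambda\nearrow V$, and each of these satisfies \eqref{eq:inf} with a constant independent of $\sigma$.

The DLR equations pass to the limit. Indeed, for finite $\Delta$ the measure $\nu_\Delta^\varphi$ depends continuously, in total variation, on the fields $\sum_{y\notin\Delta}J_{x,y}\varphi_y$, $x\in\Delta$. These fields are approximated by finite sums in $L^1(\sigma_\Lambda)$, uniformly in $\Lambda$. So the limit points belong to $\mathcal G$. Taking $\sigma=\delta_0$ shows that $\mathcal G\ne\emptyset$. Taking $\sigma\in\mathcal G$, for which $\sigma_\Lambda=\sigma$, proves \eqref{eq:inf}. Compactness follows from \eqref{eq:inf} by the same passage to the limit.

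Let $J\ge0$ and fix summable weights $c_x>0$. By \eqref{eq:inf}, the map $\nu\mapsto\sum_xc_x\nu(\varphi_x)$ is continuous on $\mathcal G$. Let $\nu^+$ be a maximiser. Given $\nu\in\mathcal G$, let $\sigma$ be the law of the pointwise maximum of independent samples from $\nu$ and $\nu^+$. By monotonicity in the boundary condition, a limit point $\nu'\in\mathcal G$ of $(\sigma_\Lambda)$ dominates both $\nu$ and $\nu^+$. By maximality, $\nu'$ has the same means as $\nu^+$. Hence $\nu'=\nu^+$, and $\nu^+$ dominates $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} J. Bellissard and R. H{\o}egh-Krohn. Compactness and the maximal Gibbs state for random Gibbs fields on a lattice. \emph{Comm. Math. Phys.} 84, 1982.

\bibitem{COPP} M. Cassandro, E. Olivieri, A. Pellegrinotti and E. Presutti. Existence and uniqueness of DLR measures for unbounded spin systems. \emph{Z. Wahrsch. Verw. Gebiete} 41, 1978.

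\bibitem{Dob} R. L. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} 15, 1970.

\bibitem{ES} R. G. Edwards and A. D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38, 1988.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22, 1971.

\bibitem{GKPPS} T. S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis and F. Severo. Supercritical sharpness for the random cluster representation of real-valued spin models. arXiv:2608.18045.

\bibitem{GPPS} T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo. Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition. arXiv:2211.00319.

\bibitem{KKP} Yu. Kondratiev, Yu. Kozitsky and T. Pasurek. Gibbs random fields with unbounded spins on unbounded degree graphs. arXiv:0904.3207.

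\bibitem{LP} J. L. Lebowitz and E. Presutti. Statistical mechanics of systems of unbounded spins. \emph{Comm. Math. Phys.} 50, 1976.

\bibitem{Menz} G. Menz. The approach of Otto--Reznikoff revisited. \emph{Electron. J. Probab.} 19, no.~107, 2014.

\bibitem{MN} G. Menz and R. Nittka. Decay of correlations in 1D lattice systems of continuous spins and long-range interaction. arXiv:1309.0857.

\bibitem{PV} C. Panagiotis and W. Veitch. Regularity of Gibbs measures for unbounded spin systems on general graphs. arXiv:2603.26319.

\bibitem{Pearce} P. A. Pearce. Mean-field bounds on the magnetization for ferromagnetic spin models. \emph{J. Stat. Phys.} 25, 1981.

\bibitem{Preston} C. J. Preston. A generalization of the FKG inequalities. \emph{Comm. Math. Phys.} 36, 1974.

\bibitem{PY} A. Procacci and S. A. Yuhjtman. Convergence of Mayer and virial expansions and the Penrose tree-graph identity. \emph{Lett. Math. Phys.} 107, 2017.

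\bibitem{R70} D. Ruelle. Superstable interactions in classical statistical mechanics. \emph{Comm. Math. Phys.} 18, 1970.

\bibitem{R76} D. Ruelle. Probability estimates for continuous spin systems. \emph{Comm. Math. Phys.} 50, 1976.

\end{thebibliography}

\end{document}
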